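\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\st}{_{\star}}
\newcommand{\n}{\nabla}
\newcommand{\psp}{\psi^+}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Einstein deformations of Gray manifolds]{Einstein deformations of
Gray manifolds via the cone connection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $M$ be a compact strictly nearly K\"ahler 6-manifold of scalar
curvature $30$, and let $E(\lambda)$ be the space of co-closed primitive
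$(1,1)$-forms which are Laplace eigenforms with eigenvalue $\lambda$. A
theorem of Moroianu and Semmelmann identifies the infinitesimal Einstein
deformations of $M$ with $E(2)\oplus E(6)\oplus E(12)$. We give a short
proof of this theorem. It rests on a single identity, which comes from a
parallel 3-form on the bundle $\RM\oplus TM$, and it uses neither the
canonical Hermitian connection nor Gray's curvature identities.

\bigskip
\noindent
2020 {\it Mathematics Subject Classification}: 53C25, 53C10, 53C15.

\medskip
\noindent{\it Keywords:} Einstein deformations, Gray manifolds,
Lichnerowicz Laplacian, cone connection.
\end{abstract}

\maketitle

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ is nearly K\"ahler if $\n J$ is
skew-symmetric. In dimension 6, Gray \cite{gray} showed that such a metric
is either K\"ahler or Einstein with positive scalar curvature. The compact
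examples of the second kind, scaled so that $\Ric=5g$, are known as Gray
manifolds. Their Riemannian cones carry a parallel $\mathrm G_2$ structure
\cite{bryant,baer}.

Write $E(\lambda)$ for the space of co-closed primitive $(1,1)$-forms
$\theta$ on a Gray manifold with $\Delta\theta=\lambda\theta$. Moroianu,
Nagy and Semmelmann \cite{mns} described the infinitesimal deformations of
the nearly K\"ahler structure in terms of $E(12)$. Moroianu and Semmelmann
\cite[Theorem 5.1]{ms} then proved that the space $\mathcal E$ of
infinitesimal Einstein deformations of $g$ is isomorphic to
$E(2)\oplus E(6)\oplus E(12)$. Their method is to split a symmetric tensor
into its $J$-invariant and $J$-anti-invariant parts, and to compare, on four
different bundles, the curvature terms and the rough Laplacians of the
Levi-Civita and the canonical Hermitian connections. A sign in one of the
comparison formulas was corrected by Ohno and Tomihisa \cite{ot}. Schwahn
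\cite[Lemma 3.1]{schwahn} supplied a missing argument for the vanishing of
the divergences of the two parts, and extended the method to smaller
eigenvalues.

The aim of this note is a simpler proof of the same result
(Theorem \ref{main}), in which these comparisons are not needed.

We proceed as follows. The K\"ahler form and its covariant derivative
combine into a 3-form $\Phi$ on the bundle $V=\RM\oplus TM$. This form is
parallel for a connection $D$ whose definition involves only the metric.
Hence the action of endomorphisms on $\Phi$ commutes with the Laplacian of
$D$. Since $J$ does not enter this Laplacian, a few lines suffice to
evaluate it on 3-forms and on symmetric tensors. The outcome is one identity
(Proposition \ref{key}), which serves two purposes. It turns the equations
defining $\mathcal E$, including the divergence condition, into a system for
a 2-form and a 3-form. It also yields all the statements about types of
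forms that are needed to solve this system, which in \cite{ms} are proved
separately or quoted from \cite{mns}.

Several of the ideas are borrowed. The connection $D$ is the Levi-Civita
connection of the cone, restricted to $M$, and $\Phi$ is the $\mathrm G_2$
form. That Laplacians of Lichnerowicz type commute with parallel bundle maps
is a classical principle (see \cite{lich,sw}), applied to Einstein
deformations of special holonomy metrics by Wang \cite{wang}. Lemma
\ref{twocases} is a special case of known formulas for Laplacians on cones
(see \cite[Appendix A]{fhn} and \cite{ks}). Homogeneous harmonic forms on
$\mathrm G_2$ cones were studied by Karigiannis and Lotay \cite{kl}, and the
Weyl tensor is used much as in our Proposition \ref{commute} by Iliashenko
\cite{il}. In the last section, the Bochner argument follows \cite{schwahn}
and the diagonalization of the system follows \cite[Lemma 5.2]{ms}. What we
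add is the derivation of both the system and the type statements from one
identity on $V$. None of the results just mentioned is assumed: we rely only
on the standard facts recalled in Section 2.

\section{Preliminaries}

\subsection{Conventions}
Throughout, $(M^6,g,J)$ is a Gray manifold, $\n$ is its Levi-Civita
connection, and $R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]}$. Vectors are identified with
1-forms, $\{e_i\}$ is a local orthonormal frame, and repeated indices are
summed. We view $X\wedge Y$ and $X\odot Y$ as the endomorphisms
$$(X\wedge Y)Z=g(X,Z)Y-g(Y,Z)X,\qquad (X\odot Y)Z=g(X,Z)Y+g(Y,Z)X.$$
The bundle of trace-free symmetric endomorphisms is $\Sym_0M$. The symbol
$\delta$ stands for the co-differential
$\delta=-e_i\ip\n_{e_i}=-{*}d{*}$ on forms, and for the divergence
$\delta H=-(\n_{e_i}H)e_i$ on $\Sym_0M$.

\subsection{The induced action and the Laplacian}
An endomorphism $F$ of a Euclidean vector bundle acts on the associated
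tensors as a derivation $F\st$. On endomorphisms it acts by the commutator,
and on exterior forms by
\begin{equation}\label{action}
F\st u=-F^*f_a\wedge (f_a\ip u),
\end{equation}
where $\{f_a\}$ is an orthonormal frame and $F^*$ is the adjoint. Any two
endomorphisms satisfy
\begin{equation}\label{leibniz}
A\st(F\st u)=(A\st F)\st u+F\st(A\st u).
\end{equation}

The Lichnerowicz Laplacian on tensors is
$$\Delta=\n^*\n+q(R),\qquad
q(R)=\sum_{i<j}(e_i\wedge e_j)\st R(e_i,e_j)\st .$$
It preserves the sections of $\Sym_0M$. By the Weitzenb\"ock formula it
equals $d\delta+\delta d$ on forms, and on 1-forms $q(R)=\Ric=5$. The space
of infinitesimal Einstein deformations is \cite[Theorem 12.30]{besse}
$$\mathcal E=\{H\in\Gamma(\Sym_0M)\ :\ \delta H=0,\ \Delta H=10H\}.$$
The Casimir operator $C=-\sum_{i<j}(e_i\wedge e_j)\st^2$ has the well-known
values
\begin{equation}\label{casimir}
C=p(6-p)\quad\hbox{on }\Lambda^pM,\qquad C=12\quad\hbox{on }\Sym_0M,
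\end{equation}
which one reads off from monomials and from diagonal endomorphisms.

\subsection{Algebraic facts on Gray manifolds}
Let $\omega=g(J\cdot,\cdot)$. The tensor $\psp=\n\omega$ is a 3-form of type
$(3,0)+(0,3)$, and $d\omega=3\psp$. By \cite[Theorem 5.2]{gray}, the vector
$(\n_XJ)Y$ has unit length whenever $X,JX,Y$ are orthonormal. So there are
local orthonormal frames in which
\begin{equation}\label{normal}
\omega=e^{12}+e^{34}+e^{56},\qquad \psp=e^{135}-e^{146}-e^{236}-e^{245}.
\end{equation}
The stabilizer of this pair in $\mathrm{GL}_6(\RM)$ is $\SU_3$. We use the
standard splittings into real irreducible $\SU_3$ bundles
\begin{equation}\label{split}
\begin{aligned}
\Lambda^2M&=\RM\omega\oplus(TM\ip\psp)\oplus\Lambda^2_8,\\
\Lambda^3M&=\RM\psp\oplus\RM{*}\psp\oplus(TM\wedge\omega)\oplus\Lambda^3_{12}.
\end{aligned}
\end{equation}
Here $\Lambda^2_8$ and $\Lambda^3_{12}$, of ranks 8 and 12, consist of the
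primitive forms of type $(1,1)$ and $(2,1)+(1,2)$. Their spaces of sections
are $\Omega^2_8$ and $\Omega^3_{12}$. For $\alpha\in\Lambda^2_8$ and
$\beta\in\Lambda^3_{12}$ one has
\begin{equation}\label{types}
\alpha\wedge\psp=0,\qquad \alpha\wedge\omega=-{*}\alpha,\qquad
\beta\wedge\omega=0,\qquad {*}\beta\in\Lambda^3_{12}.
\end{equation}
The maps sending $X\in TM$ to $X\ip\psp$, to $X\wedge{*}\psp$ and to
$X\wedge\omega^2$ are injective. We set $E=\Omega^2_8\cap\ker\delta$, so
that $E(\lambda)=E\cap\ker(\Delta-\lambda)$.

The next two lemmas are classical, and we include their short proofs.

\begin{lemma}\label{iso}
The map $H\mapsto(H\st\omega,H\st\psp)$ is an isomorphism from $\Sym_0M$
onto $\Lambda^2_8\oplus\Lambda^3_{12}$.
\end{lemma}
\begin{proof}
The bundle $\Sym_0M$ has two irreducible summands, of ranks 8 and 12. By
(\ref{split}) and Schur's Lemma, the image lies in
$\Lambda^2_8\oplus\Lambda^3_{12}$. An element of the kernel is symmetric and
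belongs to $\mathfrak{su}_3$, so it is zero. The ranks agree.
\end{proof}

\begin{lemma}\label{structure}
For every $X\in TM$ one has $\n_X\omega=X\ip\psp$ and
$\n_X\psp=-X\wedge\omega$.
\end{lemma}
\begin{proof}
The first equation is the definition of $\psp$. By (\ref{normal}),
$\n_X\psp=A\st\psp$ for some $A\in\Lambda^2M$. This form is orthogonal to
$\psp$, and by Schur's Lemma it has no component in $\Lambda^3_{12}$. Thus
$\n_X\psp=\eta(X)\,{*}\psp+\xi_X\wedge\omega$ for some 1-forms $\eta$ and
$\xi_X$. Differentiating $\psp\wedge\omega=0$ gives
$$\xi_X\wedge\omega^2=-\psp\wedge(X\ip\psp)=-X\wedge\omega^2,$$
where the last equality need only be checked for $X=e_1$ in (\ref{normal}).
So $\xi_X=-X$. Then $0=d\psp=\eta\wedge{*}\psp$ forces $\eta=0$.
\end{proof}

\section{The cone connection}

Let $V=\RM N\oplus TM$ be the orthogonal sum of $TM$ and a trivial line
bundle with unit section $N$. We extend $\n$ to $V$ by $\n N=0$. Forms and
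endomorphisms on $M$ are extended by zero in the direction of $N$. Then
$\Delta$ and $C$ act on the tensors of $V$, treating $N$ as a constant.

For $X\in TM$ put $B_X=N\wedge X$, so that $B_XN=X$ and $B_XY=-g(X,Y)N$ for
$Y\in TM$. By (\ref{action}), forms $\alpha,\beta$ on $M$ satisfy
\begin{equation}\label{Bforms}
(B_X)\st(N\wedge\alpha+\beta)=-N\wedge(X\ip\beta)+X\wedge\alpha .
\end{equation}
We define the {\em cone connection} on the tensors of $V$, and a 3-form on
$V$, by
$$D_X=\n_X+(B_X)\st,\qquad \Phi=N\wedge\omega+\psp .$$
By (\ref{Bforms}), Lemma \ref{structure} says exactly that $D\Phi=0$.

Since $\n$ is torsion-free and $[B_X,B_Y]=X\wedge Y$, the curvature of $D$
is
$$W(X,Y)=R(X,Y)+X\wedge Y .$$
This is the Weyl tensor of $g$. Like $R$, it is a symmetric endomorphism of
$\Lambda^2M$. We attach to $D$ the Laplacian
$$L=-D_{e_i}D_{e_i}+D_{\n_{e_i}e_i}+q(W),\qquad
q(W)=\sum_{i<j}(e_i\wedge e_j)\st W(e_i,e_j)\st=q(R)-C.$$

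\begin{proposition}\label{commute}
Every section $F$ of $\End V$ satisfies $L(F\st\Phi)=(LF)\st\Phi$.
\end{proposition}
\begin{proof}
As $D\Phi=0$, we have $D_X(F\st\Phi)=(D_XF)\st\Phi$, so only the term $q(W)$
needs attention. At a given point, choose an orthonormal basis $\{A_k\}$ of
$\Lambda^2M$ with $W(A_k)=w_kA_k$. Then $q(W)=\sum_k w_k(A_k)\st^2$. If
$w_k\neq0$, then $A_k$ lies in the image of the curvature of $D$, and so
$(A_k)\st\Phi=0$. For these $k$, two applications of (\ref{leibniz}) give
$(A_k)\st^2(F\st\Phi)=((A_k)\st^2F)\st\Phi$.
\end{proof}

\section{Comparing Laplacians}

We now express $L$ through $\Delta$. Write $B_i=(B_{e_i})\st$ and
$\n_i=\n_{e_i}$, where the frame is $\n$-parallel at the point under
consideration. Expanding $(\n_i+B_i)(\n_i+B_i)$ gives
\begin{equation}\label{L}
L=\Delta-2B_i\n_i-B_iB_i-C.
\end{equation}

\begin{lemma}\label{twocases}
For a 2-form $\alpha$, a 3-form $\beta$ and a section $H$ of $\Sym_0M$,
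\begin{align}
L(N\wedge\alpha+\beta)&=N\wedge(\Delta\alpha-4\alpha-2\delta\beta)
+(\Delta\beta-6\beta-2d\alpha),\label{Lforms}\\
LH&=\Delta H-10H-2N\odot\delta H.\label{Lsym}
\end{align}
\end{lemma}
\begin{proof}
Let $u=N\wedge\alpha+\beta$. From (\ref{Bforms}) and (\ref{casimir}) we get
\begin{align*}
B_i\n_iu&=-N\wedge(e_i\ip\n_i\beta)+e_i\wedge\n_i\alpha
=N\wedge\delta\beta+d\alpha,\\
B_iB_iu&=-N\wedge(e_i\ip(e_i\wedge\alpha))-e_i\wedge(e_i\ip\beta)
=-4N\wedge\alpha-3\beta,\\
Cu&=8N\wedge\alpha+9\beta.
\end{align*}
Similarly, $(B_X)\st H=[B_X,H]=-N\odot HX$, and therefore
\begin{align*}
B_i\n_iH&=-N\odot(\n_iH)e_i=N\odot\delta H,\\
B_iB_iH&=-e_i\odot He_i+(\tr H)\,N\odot N=-2H,\\
CH&=12H.
\end{align*}
Substituting into (\ref{L}) proves both formulas.
\end{proof}

This gives the identity on which the rest of the paper depends.

\begin{proposition}\label{key}
Let $H$ be a section of $\Sym_0M$. Put $\alpha=H\st\omega$,
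$\beta=H\st\psp$ and $K=\Delta H-10H$. Then
\begin{align}
\Delta\alpha-4\alpha-2\delta\beta&=K\st\omega+2\,\delta H\ip\psp,\label{k1}\\
\Delta\beta-6\beta-2d\alpha&=K\st\psp+2\,\delta H\wedge\omega.\label{k2}
\end{align}
Moreover, $K\st\omega\in\Omega^2_8$ and $K\st\psp\in\Omega^3_{12}$.
\end{proposition}
\begin{proof}
We have $H\st\Phi=N\wedge\alpha+\beta$. By (\ref{action}),
$(N\odot X)\st\Phi=-N\wedge(X\ip\psp)-X\wedge\omega$ for $X\in TM$. Hence
(\ref{Lsym}) gives
$$(LH)\st\Phi=N\wedge(K\st\omega+2\,\delta H\ip\psp)
+(K\st\psp+2\,\delta H\wedge\omega).$$
By Proposition \ref{commute}, this equals the right-hand side of
(\ref{Lforms}). The last assertion is Lemma \ref{iso} applied to $K$.
\end{proof}

By Lemma \ref{iso}, the pair $(\alpha,\beta)$ can be prescribed arbitrarily
in $\Omega^2_8\oplus\Omega^3_{12}$. Setting one of its entries equal to zero,
we recover the facts about types that we need (compare
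\cite[Lemmas 4.3 and 4.4]{mns} and \cite[Proposition 4.5]{ms}).

\begin{corollary}\label{cor}
$(i)$ If $\alpha\in E$, then $d\alpha\in\Omega^3_{12}$ and
$\Delta\alpha\in E$.

$(ii)$ If $\beta\in\Omega^3_{12}$ and $\delta\beta\in E$, then
${*}d\beta\in E$.
\end{corollary}
\begin{proof}
$(i)$ Let $H$ correspond to $(\alpha,0)$. By (\ref{types}),
$$d\alpha\wedge\omega=d(\alpha\wedge\omega)-3\alpha\wedge\psp=-d{*}\alpha=0.$$
Wedging (\ref{k2}) with $\omega$ thus gives $\delta H\wedge\omega^2=0$, that
is, $\delta H=0$. Now (\ref{k2}) shows that $d\alpha\in\Omega^3_{12}$, and
(\ref{k1}) shows that the co-closed form $\Delta\alpha$ lies in $\Omega^2_8$.

$(ii)$ Take any $\beta\in\Omega^3_{12}$ and let $H$ correspond to
$(0,\beta)$. Equations (\ref{k1}) and (\ref{k2}) show respectively that
$$\delta\beta\in E\quad\Longleftrightarrow\quad\delta H=0
\quad\Longleftrightarrow\quad\Delta\beta\in\Omega^3_{12}.$$
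The Hodge star preserves $\Omega^3_{12}$ and commutes with $\Delta$, so the
last condition holds for $\beta$ if and only if it holds for ${*}\beta$.
Hence $\delta\beta\in E$ implies ${*}d\beta=\delta{*}\beta\in E$.
\end{proof}

\section{The space of infinitesimal Einstein deformations}

We can now prove the theorem of Moroianu and Semmelmann.

\begin{theorem}\label{main}
On every Gray manifold $(M^6,g,J)$, the map
$$\Psi(H)=(\delta\beta-4\alpha,\ {*}d\beta,\ \delta\beta+\alpha),
\qquad\hbox{where }\ \alpha=H\st\omega,\ \ \beta=H\st\psp,$$
is an isomorphism from the space $\mathcal E$ of infinitesimal Einstein
deformations of $g$ onto $E(2)\oplus E(6)\oplus E(12)$.
\end{theorem}
\begin{proof}
On the right-hand side of each of (\ref{k1}) and (\ref{k2}), the two terms
lie in different summands of (\ref{split}). By Lemma \ref{iso}, both
right-hand sides vanish if and only if $K=0$ and $\delta H=0$. So
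$H\mapsto(\alpha,\beta)$ identifies $\mathcal E$ with the space of solutions
$(\alpha,\beta)\in\Omega^2_8\oplus\Omega^3_{12}$ of
\begin{equation}\label{system}
\begin{cases}
\Delta\alpha=4\alpha+2\delta\beta,\\
\Delta\beta=6\beta+2d\alpha.
\end{cases}
\end{equation}
We regard $\Psi$ as a map on this space.

\smallskip
{\em $\Psi$ takes values in $E(2)\oplus E(6)\oplus E(12)$.} The first
equation gives $\Delta\delta\alpha=4\delta\alpha$. Since $M$ is compact and
$\Delta=\n^*\n+5$ on 1-forms, we get $\delta\alpha=0$, that is,
$\alpha\in E$. By Corollary \ref{cor}, first
$2\delta\beta=\Delta\alpha-4\alpha$ and then ${*}d\beta$ lie in $E$. Applying
${*}d$ and $\delta$ to the second equation yields
$$\Delta{*}d\beta=6\,{*}d\beta,\qquad
\Delta\delta\beta=6\delta\beta+2\Delta\alpha=10\delta\beta+8\alpha.$$
Together with the first equation, this shows that
$$\Delta(\delta\beta-4\alpha)=2(\delta\beta-4\alpha),\qquad
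\Delta(\delta\beta+\alpha)=12(\delta\beta+\alpha).$$

\smallskip
{\em $\Psi$ is injective.} If $\Psi(\alpha,\beta)=0$, then $\alpha$,
$\delta\beta$ and $d\beta$ vanish, and hence $6\beta=\Delta\beta=0$.

\smallskip
{\em $\Psi$ is surjective.} Let $\theta\in E(\lambda)$. Then $d\theta$ and
${*}d\theta$ lie in $\Omega^3_{12}$ by Corollary \ref{cor}$(i)$ and
(\ref{types}). They are eigenforms of $\Delta$ with eigenvalue $\lambda$,
and
$$\delta d\theta=\lambda\theta,\qquad \delta{*}d\theta=0,\qquad
{*}d{*}d\theta=-\lambda\theta.$$
Substitution shows that the following pairs solve (\ref{system}) and have
the stated images:
$$
\begin{array}{c|c|c}
\lambda&(\alpha,\beta)&\Psi(\alpha,\beta)\\ \hline
2&(2\theta,\,-d\theta)&(-10\theta,\,0,\,0)\\
6&(0,\,{*}d\theta)&(0,\,-6\theta,\,0)\\
12&(3\theta,\,d\theta)&(0,\,0,\,15\theta)
\end{array}
$$
These images span $E(2)\oplus E(6)\oplus E(12)$.
\end{proof}

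The forms $\varphi$ and $\sigma$ used in \cite{ms} are $-\frac12\alpha$ and
$\beta$. Thus $\Psi$ is the isomorphism of \cite[Lemma 5.2]{ms}, up to the
sign of its last component.

The theorem reduces the computation of $\mathcal E$ to a spectral problem on
2-forms. For the homogeneous Gray manifolds $\mathbb{C}\mathrm{P}^3$,
$S^3\times S^3$ and $\SU_3/T^2$ this problem is solved in \cite{ms2}: the
space $\mathcal E$ vanishes in the first two cases, and in the third it is
isomorphic to $E(12)$, of dimension 8.

\begin{thebibliography}{99}

\bibitem{baer} C. B\"ar, {\em Real Killing spinors and holonomy}, Comm.
Math. Phys. {\bf 154} (1993), 509--521.

\bibitem{besse} A. L. Besse, {\em Einstein manifolds}, Springer-Verlag,
Berlin, 1987.

\bibitem{bryant} R. L. Bryant, {\em Metrics with exceptional holonomy}, Ann.
of Math. {\bf 126} (1987), 525--576.

\bibitem{fhn} L. Foscolo, M. Haskins, J. Nordstr\"om, {\em Complete
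noncompact $\mathrm G_2$-manifolds from asymptotically conical Calabi--Yau
3-folds}, Duke Math. J. {\bf 170} (2021), 3323--3416.

\bibitem{gray} A. Gray, {\em The structure of nearly K\"ahler manifolds},
Math. Ann. {\bf 223} (1976), 233--248.

\bibitem{il} A. Iliashenko, {\em Betti numbers of nearly $\mathrm G_2$ and
nearly K\"ahler manifolds with Weyl curvature bounds}, arXiv:2303.18208.

\bibitem{kl} S. Karigiannis, J. D. Lotay, {\em Deformation theory of
$\mathrm G_2$ conifolds}, Comm. Anal. Geom. {\bf 28} (2020), 1057--1210.

\bibitem{ks} K. Kr\"oncke, \'A. Szab\'o, {\em Optimal coordinates for
Ricci-flat conifolds}, Calc. Var. Partial Differential Equations {\bf 63}
(2024).

\bibitem{lich} A. Lichnerowicz, {\em Propagateurs et commutateurs en
relativit\'e g\'en\'erale}, Publ. Math. IH\'ES {\bf 10} (1961), 5--56.

\bibitem{mns} A. Moroianu, P.-A. Nagy, U. Semmelmann, {\em Deformations of
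nearly K\"ahler structures}, Pacific J. Math. {\bf 235} (2008), 57--72.

\bibitem{ms2} A. Moroianu, U. Semmelmann, {\em The Hermitian Laplace
operator on nearly K\"ahler manifolds}, Comm. Math. Phys. {\bf 294} (2010),
251--272.

\bibitem{ms} A. Moroianu, U. Semmelmann, {\em Infinitesimal Einstein
deformations of nearly K\"ahler metrics}, Trans. Amer. Math. Soc. {\bf 363}
(2011), 3057--3069.

\bibitem{ot} S. Ohno, T. Tomihisa, {\em Rarita-Schwinger fields on nearly
K\"ahler manifolds}, arXiv:2105.11129.

\bibitem{schwahn} P. Schwahn, {\em Coindex and rigidity of Einstein metrics
on homogeneous Gray manifolds}, arXiv:2203.08005.

\bibitem{sw} U. Semmelmann, G. Weingart, {\em The standard Laplace
operator}, arXiv:1708.04775.

\bibitem{wang} M. Y. Wang, {\em Preserving parallel spinors under metric
deformations}, Indiana Univ. Math. J. {\bf 40} (1991), 815--844.

\end{thebibliography}

\end{document}
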